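# A maximum principle proof of Vergnioux's vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vergnioux proved that the first $L^2$-cohomology of the free orthogonal quantum groups vanishes and that their path cocycle is trivial. We give a short proof of both statements from the fusion rule $V_k\otimes V_1=V_{k+1}\oplus V_{k-1}$, Schur orthogonality and the maximum principle on $\mathbb N$. The key estimate comes from computing one corner of a $2\times2$ block matrix twice, once from its row and once from its column.

## 1. Results

Let $n\ge2$, and let $Q\in GL_n(\mathbb C)$ with $Q\bar Q$ scalar. Let $A=\mathcal A_o(Q)$ be the Hopf $*$-algebra generated by the entries of a unitary matrix $u=(u_{ab})$ subject to $u=Q\bar uQ^{-1}$. Write $\varepsilon,S,h$ for its counit, antipode and Haar state. Put $\chi=\sum_a u_{aa}$.

Let $H$ be the completion of $A$ for $\|x\|_2=h(x^*x)^{1/2}$, with cyclic vector $\Omega=1$. Inner products are linear on the right. The left action of $A$ on $H$ generates a $C^*$-algebra $C_r^*$ and a von Neumann algebra $M$, and $A\subset C_r^*\subset M\subset H$.

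A *cocycle* into a left $A$-module $X$ is a linear map $c:A\to X$ with
$$c(xy)=x\,c(y)+c(x)\varepsilon(y).$$
It is *trivial* if it is the coboundary $x\mapsto x\xi-\varepsilon(x)\xi$ of some $\xi\in X$. Cocycles modulo trivial ones form $H^1(A,X)$.

**Theorem A.** *Let $Q=I_n$ with $n\ge3$. Let $X$ be $M$, $H$, or any $C_r^*$-invariant linear subspace of $H$. Every cocycle $c:A\to X$ is the coboundary of $(\chi-n)^{-1}c(\chi)\in X$. Thus $H^1(A,X)=0$, and in particular*
$$\beta_1^{(2)}(A)=\dim_{M^{\mathrm{op}}}H^1(A,M)=0.$$

For general $Q$, let $d$ be the quantum dimension of $u$. One has $d>2$ unless $n=2$ and $Q^*Q$ is scalar. Following [V12], the substitute for $M$ is the $A$-submodule $N=M'\Omega$ of $H$, which equals $M$ when $h$ is a trace. The quantum Cayley graph is recalled in Section 4.

**Theorem B.** *Assume $d>2$.*

1. *$H^1(A,N)=0$.*
2. *The target operator $E_2:K_g\to H$ of the quantum Cayley graph is invertible. There is a unique path cocycle, and it is trivial.*

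### Previous proofs

These results are due to Vergnioux [V12, Theorem 4.4, Corollaries 5.2–5.3, Remarks 5.4–5.5], apart from two small extensions noted below. His proof builds on the structure theory of quantum Cayley trees in [V05] and develops it further to invert $E_2$. It then transfers triviality from the path cocycle to other cocycles, using the property of rapid decay.

The only other proof I know of $\beta_1^{(2)}=0$ combines two theorems. Kyed, Raum, Vaes and Valvekens [KRVV] identify the $L^2$-Betti numbers of a unimodular discrete quantum group with those of its representation category. Popa, Shlyakhtenko and Vaes [PSV, §9.4] show that these vanish for Temperley–Lieb–Jones categories. That route treats all degrees, but it needs tube algebra homology, Morita equivalence with the Drinfeld double, and dimension theory over semifinite algebras. Vanishing in all degrees also follows from degree one and the resolution of Collins, Härtel and Thom [CHT].

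### What is new

The contribution is the proof. Theorem A is proved in Section 3 from the three standard facts of Section 2. It uses no quantum Cayley trees, rapid decay, Jones–Wenzl formulas, tube algebras or resolutions. The same argument covers the non-unimodular case.

It also gives slightly more than [V12]. Theorem A allows further coefficients, such as $X=C_r^*$. Theorem B(1) includes the non-unimodular cases with $n=2$.

Passing from cocycles to harmonic functions of finite energy is classical for groups; see Bekka and Valette [BV]. The compression maps used below are familiar from the boundary theory of Vaes and Vergnioux [VV]. The number $d/(d_kd_{k+1})$ that emerges in Lemma 2 also occurs among the squared weights of [V05, Lemma 6.3], but that computation is not used.

## 2. Standard facts

Fact (F1) is Banica's theorem [B]. Facts (F2) and (F3) belong to the general theory of compact quantum groups [NT, §§1.4, 2.2]. For Theorem A one can take $F_k=1$ throughout, so that $d=n$, $d_k=\dim V_k$, and $\varphi_k$ is the normalized trace.

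**(F1) Fusion rule.** The irreducible unitary corepresentations are $u^k\in B(V_k)\otimes A$ for $k\ge0$, with $u^0=1$, $u^1=u$ and $\dim V_k\ge k+1$. Write $j\sim k$ when $j,k\ge0$ and $|j-k|=1$. There are isometric intertwiners $w_{kj}:V_j\to V_k\otimes V_1$ such that
$$u^k_{13}u_{23}=\sum_{j\sim k}(w_{kj}\otimes1)\,u^j\,(w_{kj}^*\otimes1).$$

**(F2) Orthogonality.** There are positive invertible matrices $F_k\in B(V_k)$ with $(F_k\otimes F_1)w_{kj}=w_{kj}F_j$. Their traces are the quantum dimensions $d_k$, with $d_0=1$ and $d_1=d$. In orthonormal bases diagonalizing the $F_k$, the coefficients $u^k_{ab}$ form an orthogonal basis of $A$, and
$$\|u^k_{ab}\|_2^{-2}=d_k(F_k)_{aa}.$$

**(F3) The invariant vector.** Put $\varphi_k=\operatorname{Tr}(F_k\,\cdot\,)/d_k$. The invariant unit vector $t=w_{10}$ of $V_1\otimes V_1$ satisfies $t^*(x\otimes1)t=\varphi_1(x)$. For $Q=I_n$ it is $n^{-1/2}\sum_a e_a\otimes e_a$.

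We give $B(V_k)$ the Hilbert norm $\|x\|^2=\varphi_k(xx^*)$. We give $B(V_k\otimes V_1)$ the Hilbert norm defined in the same way by $\psi=\varphi_k\otimes\varphi_1$. **All norms of elements of these matrix algebras are these Hilbert norms.**

A linear functional $f$ on $A$ is the same thing as a sequence of matrices $f_k=(\mathrm{id}\otimes f)(u^k)$. By (F2), its dual norm with respect to $\|\cdot\|_2$ is given by
$$\|f\|_*^2=\sum_k d_k^2\,\|f_k\|^2\in[0,\infty]. \tag{1}$$

Put $p_{kj}=d_j/(d\,d_k)$ for $j\sim k$. With $w=w_{kj}$, (F2) also gives
$$\psi(Z\,wyw^*)=p_{kj}\,\varphi_j(w^*Zw\,y)\qquad\bigl(Z\in B(V_k\otimes V_1),\ y\in B(V_j)\bigr). \tag{2}$$
In particular $\sum_{j\sim k}p_{kj}=1$.

## 3. Proof of Theorem A

Everything before the final step of this section holds for every $Q$. For $j\sim k$, define the unital $*$-preserving map
$$T_{jk}:B(V_k)\to B(V_j),\qquad T_{jk}x=w_{kj}^*(x\otimes1)w_{kj}.$$

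**Lemma 1.** *For $y\in B(V_j)$,*
$$(\mathrm{id}\otimes\varphi_1)(w_{kj}\,y\,w_{kj}^*)=p_{kj}\,T_{kj}y. \tag{3}$$
*The maps $T_{jk}$ and $T_{kj}$ are mutually adjoint contractions, and $\varphi_j\circ T_{jk}=\varphi_k$.*

*Proof.* By (F3), the left side of (3) is $v^*(y\otimes1)v$, where
$$v=(w_{kj}^*\otimes1)(1\otimes t):V_k\to V_j\otimes V_1.$$
This is an intertwiner, so by Schur's lemma it is a multiple of $w_{jk}$. Hence (3) holds with some constant in place of $p_{kj}$. Taking $y=1$ and applying $\varphi_k$ shows, by (2), that the constant is $p_{kj}$.

Now (2) with $Z=x\otimes1$ reads $\varphi_k(x\,T_{kj}y)=\varphi_j((T_{jk}x)\,y)$. This gives adjointness, and for $y=1$ it gives $\varphi_j\circ T_{jk}=\varphi_k$. Contractivity follows from $(T_{jk}x)(T_{jk}x)^*\le T_{jk}(xx^*)$. ∎

Let $B_k^\circ=\ker\varphi_k$. For $k\ge1$, let $P_\pm$ be the projections of $V_k\otimes V_1$ onto its summands $V_{k\pm1}$.

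**Lemma 2.** *For $k\ge1$ and $x\in B_k^\circ$,*
$$\|x\|\le d_k\,\|P_+(x\otimes1)P_-\|.$$

*Proof.* Write $Y=x\otimes1$, $p_\pm=p_{k,k\pm1}$ and $T_\pm=T_{k\pm1,k}$. The projections $P_\pm$ commute with $F_k\otimes F_1$. So they cut any operator into four mutually orthogonal blocks.

By (3), $(\mathrm{id}\otimes\varphi_1)(P_\pm)=p_\pm1$. The rows and columns of $Y$ therefore satisfy
$$\|P_\pm Y\|^2=\psi(YY^*P_\pm)=p_\pm\|x\|^2,\qquad \|YP_\pm\|^2=\psi(YP_\pm Y^*)=p_\pm\|x\|^2.$$
By (2), the diagonal blocks satisfy $\|P_\pm YP_\pm\|^2=p_\pm\|T_\pm x\|^2$. Computing the corner $P_+YP_-$ from its row, and then from its column, we get
$$\|P_+YP_-\|^2=p_+\bigl(\|x\|^2-\|T_+x\|^2\bigr)=p_-\bigl(\|x\|^2-\|T_-x\|^2\bigr). \tag{4}$$

For $k\ge0$, let $\theta_k$ be the operator norm of $T_{k+1,k}:B_k^\circ\to B_{k+1}^\circ$. By Lemma 1, this is also the norm of the adjoint map $T_{k,k+1}:B_{k+1}^\circ\to B_k^\circ$. Since $B_0^\circ=0$, we have $\theta_0=0$.

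Let $\mu_k$ be the minimum of (4) over the unit sphere of $B_k^\circ$. Multiplying by $d\,d_k^2$ gives
$$d\,d_k^2\,\mu_k=d_kd_{k+1}(1-\theta_k^2)=d_{k-1}d_k(1-\theta_{k-1}^2)\qquad(k\ge1).$$
So $d_kd_{k+1}(1-\theta_k^2)$ is independent of $k\ge0$. At $k=0$ it equals $d$. Hence $\mu_k=d_k^{-2}$. ∎

Put $m=(\varphi_1\otimes\mathrm{id})(u)\in A$. Then $\varepsilon(m)=1$, and $m=\chi/n$ when $Q=I_n$. For any functional $f$, applying $\mathrm{id}\otimes\varphi_1\otimes f$ to (F1) and using (3) gives
$$\bigl(f(\,\cdot\,m)\bigr)_k=\sum_{j\sim k}p_{kj}\,T_{kj}f_j. \tag{5}$$
It follows that $d_k\|(f(\,\cdot\,m))_k\|\le d^{-1}\sum_{j\sim k}d_j\|f_j\|$. By (1), $\|f(\,\cdot\,m)\|_*\le(2/d)\|f\|_*$. By duality we recover the familiar bound
$$\|xm\|_2\le\frac2d\,\|x\|_2\qquad(x\in A). \tag{6}$$

For $y\in A$, define $(\nabla_yf)(x)=f(xy)-f(x)\varepsilon(y)$. The next statement says that harmonic functions of finite energy are constant.

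**Proposition 3.** *Let $f$ be a linear functional on $A$ with $f(1)=0$. Assume that $\nabla_mf=0$ and that $\|\nabla_{u_{ab}}f\|_*<\infty$ for all $a,b$. Then $f=0$.*

*Proof.* By (5), the hypothesis $\nabla_mf=0$ means that
$$f_k=\sum_{j\sim k}p_{kj}\,T_{kj}f_j. \tag{7}$$
Applying $\varphi_k$ gives $\varphi_k(f_k)=\sum_{j\sim k}p_{kj}\varphi_j(f_j)$. Since $f_0=0$, induction shows that $f_k\in B_k^\circ$ for all $k$.

Taking norms in (7) gives, for $k\ge1$,
$$p_{k,k+1}\bigl(\|f_{k+1}\|-\|f_k\|\bigr)\ge p_{k,k-1}\bigl(\|f_k\|-\|f_{k-1}\|\bigr).$$
As $\|f_1\|\ge0=\|f_0\|$, the sequence $\|f_k\|$ is nondecreasing.

On the other hand, (F1) gives
$$G_k:=\sum_{a,b}(\nabla_{u_{ab}}f)_k\otimes e_{ab}=\sum_{j\sim k}w_{kj}f_jw_{kj}^*-f_k\otimes1,$$
where the $e_{ab}$ are matrix units. The first expression and (1) show that $d_k\|G_k\|\to0$. In the second expression the sum is block diagonal, so $P_+G_kP_-=-P_+(f_k\otimes1)P_-$. Lemma 2 now yields
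$$\|f_k\|\le d_k\|G_k\|\longrightarrow0.$$
A nonnegative nondecreasing sequence that tends to $0$ vanishes. ∎

**Proof of Theorem A.** Here $h$ is a trace and $\chi=\chi^*$. By (6), $\|\chi x\|_2=\|x^*\chi\|_2\le2\|x\|_2$. Since $n\ge3$, the element $\chi-n$ is invertible in $C_r^*$. After subtracting from $c$ the coboundary of $(\chi-n)^{-1}c(\chi)\in X$, we have $c(\chi)=0$. It remains to show that such a cocycle is zero.

Put $f(x)=\langle\Omega,c(x)\rangle$. The cocycle identity gives $f(1)=0$ and
$$(\nabla_yf)(x)=\langle\Omega,x\,c(y)\rangle=\langle x^*,c(y)\rangle. \tag{8}$$
So $\nabla_mf=0$. Each $\nabla_yf$ is bounded, because $\|x^*\|_2=\|x\|_2$. Proposition 3 gives $f=0$, and then (8) gives $c=0$. ∎

## 4. Proof of Theorem B

By (6), right multiplication by $m$ extends to an operator $R\in M'$ of norm at most $2/d<1$. Hence $R-1$ is invertible in $M'$.

### Part 1

Let $c:A\to N$ be a cocycle, and write $c(m)=b\Omega$ with $b\in M'$. The vector $\xi=b(R-1)^{-1}\Omega$ lies in $N$, and
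$$(m-1)\xi=b(R-1)^{-1}(m-1)\Omega=b\Omega=c(m).$$
Subtracting its coboundary, we may assume $c(m)=0$. Define $f$ as in the proof of Theorem A. Writing $c(y)=b_y\Omega$ with $b_y\in M'$, formula (8) gives
$$|(\nabla_yf)(x)|=|\langle\Omega,b_y\,x\Omega\rangle|\le\|b_y\|\,\|x\|_2.$$
Proposition 3 and (8) again give $c=0$. ∎

### The quantum Cayley graph

We recall the definitions from [V12, §2.2]. Let $A_1=\operatorname{span}\{u_{ab}\}\subset H$. The edge space is $K=H\otimes A_1$, with $A$ acting on the first factor. The source and target operators are
$$E_1(x\otimes y)=x\,\varepsilon(y),\qquad E_2(x\otimes y)=xy.$$

The reversing operator is the unitary $\Theta=\Sigma(1\otimes U)W(U\otimes U)\Sigma$ on $K$. Here $\Sigma$ is the flip and $W(x\otimes y)=\Delta(x)(1\otimes y)$. The unitary $U$ is given on $A$ by $U=(\mathrm{id}\otimes\gamma)\Delta S$, where $\gamma$ is the Woronowicz character with $(\mathrm{id}\otimes\gamma)(u^k)=F_k$. It is an involutive anti-automorphism of $A$, and $\Delta(Uy)=S(y_{(2)})\otimes U(y_{(1)})$ in Sweedler notation. Substituting gives
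$$\Theta(x\otimes y)=x\,y_{(1)}\otimes S(y_{(2)}). \tag{9}$$

Let $K_g=\ker(1+\Theta)=\operatorname{ran}(1+\Theta)^\perp$, with orthogonal projection $p_g$. A *path cocycle* is a cocycle $c_g:A\to p_g(A\otimes A_1)$ such that $E_2c_g(x)=x-\varepsilon(x)1$.

By (9), $E_1\Theta=E_2$ and $E_2\Theta=E_1$. Hence $E_1=-E_2$ on $K_g$, and $D=E_2-E_1$ vanishes on $\operatorname{ran}(1+\Theta)$. Therefore
$$D=2E_2\,p_g. \tag{10}$$

### Part 2

*Surjectivity.* We have $D(\xi\otimes m)=(R-1)\xi$ for $\xi\in H$. So $D$ is onto, and (10) gives $E_2K_g=H$.

*Injectivity.* Let $\zeta\in K_g$. We first show that $\zeta$ is a gradient. Make the algebraic dual $A^*$ a left $A$-module by $(a\phi)(x)=\phi(xa)$. Define
$$\omega:A_1\to A^*,\qquad \omega(y)(x)=\langle\zeta,x\otimes y\rangle.$$

Let $v=(S(u_{ab}))_{ab}=u^*$. Since $v=(Q^{-1}uQ)^{\mathsf T}$, its entries are linear in the $u_{ab}$. Eliminating $\bar u$ from the definition of $A$ presents it as the algebra with generators $u_{ab}$ and relations $uv=vu=1$.

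By (9), the condition $\zeta\perp\operatorname{ran}(1+\Theta)$ says, in matrix form, that
$$u\,\omega(v)+\omega(u)=0.$$
Multiplying on the left by $v$ gives $v\,\omega(u)+\omega(v)=0$. These two equations say that the cocycle on the free algebra with values $\omega(u_{ab})$ on the generators kills the entries of $uv-1$ and $vu-1$. It therefore descends to a cocycle $\omega:A\to A^*$. The functional $f(x)=\omega(x)(1)$ satisfies $f(1)=0$ and
$$(\nabla_yf)(x)=\langle\zeta,x\otimes y\rangle\qquad(x\in A,\ y\in A_1). \tag{11}$$
In particular each $\nabla_{u_{ab}}f$ is bounded.

Now suppose $E_2\zeta=0$, so that also $E_1\zeta=0$. By (F2), $\langle m,y\rangle=d^{-2}\varepsilon(y)$ for $y\in A_1$. Hence
$$(\nabla_mf)(x)=\langle\zeta,x\otimes m\rangle=d^{-2}\langle E_1\zeta,x\rangle=0.$$
Proposition 3 gives $f=0$, and (11) gives $\zeta=0$.

*The path cocycle.* We have shown that $E_2:K_g\to H$ is a bounded bijection, and it is $A$-linear. Let $\xi_g\in K_g$ be the preimage of $\Omega$. The only map $c_g:A\to K_g$ with $E_2c_g(x)=x-\varepsilon(x)1$ is then the trivial cocycle
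$$c_g(x)=x\xi_g-\varepsilon(x)\xi_g.$$
Since $A_1$ generates $A$, formula (10) gives
$$E_2\,p_g(A\otimes A_1)=\operatorname{span}\{x(y-\varepsilon(y)):x\in A,\ y\in A_1\}=\ker\varepsilon.$$
So $c_g$ takes its values in $p_g(A\otimes A_1)$ and is a path cocycle. ∎

## 5. Two complements

**Small $n$.** In [V12], the equality $\beta_1^{(2)}(\mathcal A_o(I_n))=0$ for $n\le2$ is deduced from amenability. For $n=1$ the algebra is $\mathbb C[\mathbb Z/2]$, which is semisimple. For $n=2$ the argument above applies as follows.

One has $\beta_1^{(2)}(A)=\dim H^1(A,\mathcal U)$, where $\mathcal U$ is the algebra of operators affiliated with $M$ [KR, §1.4]. Since $\chi$ is semicircular [B], $\chi-2$ is invertible in $\mathcal U$. So every class has a representative $c$ with $c(\chi)=0$. Choose projections $q_r\uparrow1$ in $M$ such that all $c(u_{ab})q_r$ are bounded. Each $c(\,\cdot\,)q_r$ is an $M$-valued cocycle vanishing on $\chi$, so it is zero by (8) and Proposition 3. Hence $c=0$.

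**Vergnioux's transfer criterion.** Theorem 5.1 of [V12] is a conditional statement about any unimodular discrete quantum group, with $A_1$ the coefficient space of the chosen finite set of directions. It says that if a path cocycle $c_g$ is the coboundary of some $\xi_g\in M\otimes A_1$, then $H^1(A,M)=0$. We did not need it. For completeness, here is his argument, shortened using (9) and (10), which hold in that generality.

Given a cocycle $c:A\to M$, the map $L(x\otimes y)=x\,c(y)$ extends to a bounded $A$-linear map $K\to H$. It equals $c\circ D$ on $A\otimes A_1$. Since $D\Theta=-D$, we get $L\Theta=-L$, and so $L=Lp_g$. If $c_g(x)=p_g\kappa$ with $\kappa\in A\otimes A_1$, then $Lc_g(x)=c(D\kappa)=2c(x)$. Thus $c$ is the coboundary of $\tfrac12L\xi_g\in M$.

The separate results of [V12] on unitary quantum groups and free products are not considered here.
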